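# Hessling's Quantum Equivalence Principle and the Temperature of a General Killing Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Hessling's principle is examined at a single point of a four-dimensional Killing horizon, with no approximation of the metric and no symmetry besides stationarity. On every degenerate horizon it excludes all positive temperatures. For a stable scalar field of any mass, on an extremal or a non-degenerate horizon, it holds exactly when the occupation number is Planck's at temperature $\kappa/2\pi$. The leading violation is computed and is universal. In particular, the principle selects the vacuum on the exact extremal Reissner–Nordström space-time.*

---

The purpose of this note is to determine which stationary states of a scalar field obey Hessling's quantum equivalence principle on a Killing horizon. Moretti [1,2] found that only $T=0$ is allowed outside an extremal Reissner–Nordström (R-N) black hole. He treated a massless field, replaced the metric by the Bertotti–Robinson one, and tested a weak, pointwise form of the principle. He suggested that the first two restrictions are inessential. We prove this for the original, distributional form of the principle. We also dispense with spherical symmetry, staticity, Einstein's equations and the assumption that the state is thermal.

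Let us recall the principles involved. Take local inertial coordinates $z$ centred at a point $p$. Regard test functions as densities and put $f_\lambda=\lambda^{-3}f(z/\lambda)\,d^4z$. For a Wightman function $W$, the number $W(f_\lambda,w_\lambda)$ is then $\lambda^2W(\lambda z_1,\lambda z_2)$ smeared with $f$ and $w$. The *Haag–Narnhofer–Stein (HNS) principle* [3] requires
$$W(f_\lambda,w_\lambda)\to W_M(f,w)\qquad(\lambda\to0^+),\tag{1}$$
where $W_M$ is the massless Minkowski vacuum. *Hessling's principle* [4] requires in addition
$$\frac{d}{d\lambda}W(f_\lambda,w_\lambda)\to0 .\tag{2}$$
Hessling allows a general normalisation $N(\lambda)$ and asks for a limit continuous in $p$, which identifies it with its interior value $W_M$. Since the scaled commutator is the flat one up to $O(\lambda^2)$, as shown below, this forces $N(\lambda)^2/\lambda^2=1+o(\lambda)$. We may therefore take $N(\lambda)=\lambda$.

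Condition (1) fixes the temperature on a bifurcation surface [3]. At the other points of the Rindler horizon it does not, whereas (2) does [4,2]. The Kay–Wald theorem [5] and the construction of Hartle–Hawking states [6] need a bifurcation surface. The local analysis of Moretti and Pinamonti [7] needs a positive surface gravity and a state already of Hadamard type across the horizon. For the exact extremal R-N metric there are numerical studies of the stress tensor [8,9]. We know of no earlier proof that Hessling's principle selects the vacuum in that metric, or that it selects a temperature on a general horizon.

As in [3], we recover $W$ from the commutator. The main observation is that, to first order in $\lambda$, the commutator along a horizon generator depends only on the first jet of the Killing field.

*The space-time.* Let $(\mathcal M,g)$ be a smooth four-dimensional space-time with a complete Killing field $\xi$ and flow $\tau_t$. Let $\mathcal O$ be a connected, invariant, globally hyperbolic open region in which $\xi$ is future timelike. Let $p$ lie on a Killing horizon bounding $\mathcal O$, with $\xi(p)\neq0$, and suppose that $\mathcal M$ is strongly causal at $p$.

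Reversing time if necessary, we use Gaussian null coordinates [10] around the generator $\Gamma$ through $p$:
$$g=-F\,dv^2+2\,dv\,dx+2x\,h_a\,dv\,dy^a+\gamma_{ab}\,dy^ady^b,\qquad \xi=\partial_v .\tag{3}$$
Here $p$ is the origin, $\gamma_{ab}(p)=\delta_{ab}$, the region $\mathcal O$ is the side $x>0$, and $F=0$ at $x=0$. Put
$$\kappa=\tfrac12\partial_xF(p)\ge0,\qquad T_H=\kappa/2\pi .$$
We call the horizon *degenerate* if $F=O(x^2)$ near $p$, and *extremal* if moreover $\partial_x^2F(p)>0$. For extremal R-N one has $x=R-R_H$, $F=x^2/R^2$ and $h=0$. The Majumdar–Papapetrou horizons [11] are also extremal.

After a linear change we may assume $dz=(dv,dx,dy)$ at $p$. The states live on $\mathcal O$, so we impose (1) and (2) for test functions with compact support in $z^x>0$. We write
$$\bar f(x)=\int f(z^v,x,z^y)\,dz^v\,d^2z^y,\qquad \|\bar f\|^2=\int\bar f(x)^2dx .$$

*The field and its states.* The field equation is $(-\Box+V)\phi=0$, with $V$ smooth and invariant on $\mathcal M$. Let $u_f$ be the retarded minus the advanced solution in $\mathcal O$ with source $f$. The commutator is $iE$, where $E(f,w)=u_f(w)$.

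For a stationary state and real $f$, Bochner's theorem gives $W(f,\tau_tf)=\int e^{i\omega t}d\nu_f(\omega)$ with $\nu_f\ge0$. We say that the state has *occupation number* $n$ if, for all $f$,
$$d\nu_f(-\omega)=\frac{n(\omega)}{1+n(\omega)}\,d\nu_f(\omega)\qquad(\omega>0).$$
We allow any continuous $n$ with $0\le n(\omega)\le C/[\omega(1+\omega)]$. KMS states have $n_T=(e^{\omega/T}-1)^{-1}$, and ground states have $n_0=0$. With $d\mu_f=d\nu_f/(1+n)$ on $(0,\infty)$,
$$E(f,\tau_tf)=2\int\sin\omega t\;d\mu_f,\qquad W(f,f)=\nu_f(\{0\})+\int(1+2n)\,d\mu_f .\tag{4}$$
Thus $\mu_f$ does not depend on the state. The state has *no zero modes* if $\nu_f(\{0\})=0$ for all $f$. This excludes the addition of static classical solutions, which could be singular on the horizon.

Let $\mathcal E(\phi)$ be the Killing energy of a real solution with compactly supported Cauchy data. We call the field *stable* if
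$$V\ge0\ \text{ on }\mathcal O,\qquad \|\phi\|^2_{H^1(K)}\le C_K\,\mathcal E(\phi)\ \text{ for every compact }K\subset\mathcal O.\tag{5}$$
By the Poincaré and Hardy inequalities, the second condition follows from the first if $V\not\equiv0$, or if $\mathcal O$ has an asymptotically flat end where $\xi$ is a time translation. On R-N and Majumdar–Papapetrou space-times the scalar curvature vanishes, so (5) holds for every mass, including zero, and every curvature coupling. We shall say explicitly when (5) is used.

For a stable field, a state without zero modes exists for every $n$, by the usual construction (compare [12]). Complete the solutions in the scalar product $2\mathcal E$, use (5) to write $\phi(f)=\langle\phi,\psi_f\rangle$, and put
$$W(f,w)=\tfrac12\big\langle\psi_f,\big[\,|\xi|(1+2n(|\xi|))+i\xi\,\big]\psi_w\big\rangle ,$$
with the bracket set to zero on $\ker\xi$.

It suffices to study, for real $f$, the quantity
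$$\Delta_\lambda(f)=W(f_\lambda,f_\lambda)-W_M(f,f).$$
Indeed, *conditions (1) and (2) together are equivalent to $\Delta_\lambda(f)=o(\lambda)$ for all real $f$.* One direction follows by integrating (2). For the other, polarise and use $\lambda\partial_\lambda f_\lambda=(Df)_\lambda$, where $D=-3-z\cdot\partial$, together with $W_M(Df,w)+W_M(f,Dw)=0$.

From now on $f$ is fixed and $\lambda$ is small. Constants may depend on $f$ and on the state.

*Causal curves near the generator.* We use two rescalings. The first is Penrose's [13]. If $x=a^2X$ and $y=aY$, then
$$a^{-2}g\to-2\kappa X\,dv^2+2\,dv\,dX+dY^2\qquad(a\to0),$$
smoothly on compact sets. The limit is flat, with null coordinates $e^{-\kappa v}X$ and $\ell(v)=(e^{\kappa v}-1)/\kappa$, where $\ell(v)=v$ if $\kappa=0$. Taking $a$ small, we see that every compact segment of $\Gamma$ lies in a causal domain in the sense of [14].

The commutator function of such a domain has Hadamard's form [14, Ch. 4]:
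$$E(q_1,q_2)=\pm\frac1{4\pi}\big[U\,\delta(\sigma)+Q\,\Theta(-\sigma)\big].\tag{6}$$
The sign is $+$ when $q_2$ is to the future of $q_1$. Here $\sigma$ is half the squared geodesic distance, $Q$ is locally bounded, $U$ is smooth, and $U-1$ vanishes to second order on the diagonal. A constant factor in the metric does not change $U$, and the rescaling fixes $\Gamma$ pointwise. Hence $U=1$ on $\Gamma\times\Gamma$.

The second rescaling is the near-horizon one [10], $v=v'/a$ and $x=aX$. On a degenerate horizon it gives a family of metrics $g_a$ which is smooth for $0\le a\le1$. So (6) holds on a fixed neighbourhood of the origin in $(v',X,y)$, with bounds uniform in $a$. Fix $\epsilon_1\in(0,1)$ such that this neighbourhood contains the segment $0\le v'\le\epsilon_1$ of $\Gamma$.

We must check that (6) gives the commutator of $\mathcal O$ between the supports of $f_\lambda$ and $\tau_tf_\lambda$. We need this for $|t|\le t_0$, with $t_0$ arbitrary but fixed. On a degenerate horizon we also need it for $|t|\le\epsilon/\lambda$, with $\epsilon$ small.

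Along a future causal curve in the chart, $v$ does not decrease and
$$2\dot v\dot x+|\dot y+xh\dot v|_\gamma^2\le(F+x^2|h|^2)\,\dot v^2 .$$
The last bracket is $O(x)$, and it is $O(x^2)$ in the degenerate case. Let the curve start in $\operatorname{supp}f_\lambda$ and stay in $\mathcal O$. Gronwall's inequality gives $x\le C\lambda$ as long as $v\le|t|+2$. Since $x>0$, integration gives $\int|\dot y+xh\dot v|^2/\dot v\le C\lambda$. By the Cauchy–Schwarz inequality,
$$0<x\le C\lambda,\qquad |y|^2\le C\lambda(|v|+\lambda).\tag{7}$$

Suppose that the curve reached $v=|t|+2$ and later returned to $\operatorname{supp}\tau_tf_\lambda$. Prolong this later part along $\xi$ until $v$ is just below $|t|+2$, and translate it by $-|t|-2$. For small $\lambda$ and $\epsilon$, the result is a causal curve with both ends as close to $p$ as we like, and with a smaller value of $v$ at its future end. Strong causality confines it to the chart, where this is impossible.

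All causal curves of $\mathcal O$ joining the two supports therefore obey (7), and lie in the domains above. Conversely, a future causal curve of the chart which ends in $x>0$ lies in $x>0$. Uniqueness of retarded solutions now shows that (6) applies.

*The commutator.* Put $c_\lambda(t)=E(f_\lambda,\tau_tf_\lambda)$, an odd function of $t$. By (3), the first-order Taylor polynomial of $\xi$ in the coordinates $z$ is
$$\xi_M=\partial_{z^v}+\kappa\,(z^v\partial_{z^v}-z^x\partial_{z^x})+\tfrac12h(p)\cdot(z^x\partial_{z^y}-z^y\partial_{z^v}).\tag{8}$$
This is a Killing field of the flat metric $\eta=2\,dz^vdz^x+|dz^y|^2$. Let $c^M_\lambda$ be the analogue of $c_\lambda$ for the massless field in Minkowski space and the flow of $\xi_M$. We compare the two functions in two ranges, separated by a large constant $K$.

For $|t|\le K\lambda$, dilate the coordinates by $1/\lambda$. The metric, the potential and the Killing field then differ from their flat counterparts by $O(\lambda^2)$, with all derivatives, on compact sets. By energy estimates the smeared commutators differ by $O(\lambda^2)$. This proves the claim about the scaled commutator made after (2). It also shows that $c_\lambda-c_\lambda^M=O(\lambda^2)$ in $C^1$ as a function of $t/\lambda$. This difference vanishes at $t=0$.

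For $K\lambda\le t\le t_0$, let $\Sigma(t,Z)=\sigma(Z_1,\tau_tZ_2)$, where $Z=(Z_1,Z_2)$ are the inertial coordinates of two points. Let $\Sigma^M$ be its flat analogue. Both vanish at $Z=0$. The gradient of $\sigma$ is the affine length times the tangent of the connecting geodesic, so both have the linear part
$$\ell(t)\,(e^{-\kappa t}Z_2^x-Z_1^x).$$
Moreover, $g-\eta$ and $\xi-\xi_M$ vanish to second order at $p$. Hence $\Sigma-\Sigma^M$ vanishes to fourth order at $(t,Z)=0$. Setting $Z=\lambda z$, Taylor's formula gives, with all $z$-derivatives,
$$\frac{\Sigma}{\lambda t}=\frac{\ell(t)}{t}(e^{-\kappa t}z_2^x-z_1^x)+O(\lambda/t),\qquad \frac{\Sigma-\Sigma^M}{\lambda t}=O(\lambda t),\qquad U=1+O(\lambda t).$$
For large $K$, the $z_1^x$-derivative of $\Sigma/\lambda t$ is bounded away from zero and the sign in (6) is $+$. Thus
$$c_\lambda(t)=\frac{\lambda}{4\pi t}\iint f(z_1)f(z_2)\,U\,\delta\!\Big(\frac{\Sigma}{\lambda t}\Big)d^4z_1d^4z_2+O(\lambda^2),$$
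and the delta function can be integrated over $z_1^x$. Combining the two ranges, for $0<|t|\le t_0$ we get
$$|c_\lambda(t)-c^M_\lambda(t)|\le C\lambda\min(\lambda,|t|),\tag{9}$$
$$|c_\lambda(t)|\le \frac{C\lambda}{|t|},\qquad \frac{c_\lambda(t)}{\lambda}\to b(t):=\frac1{4\pi\ell(t)}\int\bar f(e^{-\kappa t}x)\,\bar f(x)\,dx .\tag{10}$$

On a degenerate horizon we can reach much longer times. For $1\le t\le\epsilon/\lambda$, use $g_a$ with $a=\epsilon_1/t$, and put $r=\lambda t$. The two points lie within $O(r)$ of the points $v'=0$ and $v'=\epsilon_1$ of $\Gamma$, and $X_j=(r/\epsilon_1)(z_j^x+O(\lambda))$. Therefore $\sigma=r(z_2^x-z_1^x)+O(r^2)$ and $U=1+O(r)$, uniformly and with all $z$-derivatives. For small $\epsilon$, Eq. (6) gives
$$c_\lambda(t)=\frac{\lambda\|\bar f\|^2}{4\pi t}+O(\lambda^2),\qquad 1\le t\le\epsilon/\lambda .\tag{11}$$

*From the commutator to the Wightman function.* Write $\mu_\lambda=\mu_{f_\lambda}$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi(t)=\int P(s)\cos st\,ds$, where $P$ is a probability density of Schwartz class.

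Integrate $c_\lambda'(t)=2\int\omega\cos\omega t\,d\mu_\lambda$ against $\chi(\Omega t)$ and use (10). This gives
$$\int_0^\Omega\omega\,d\mu_\lambda\le C\lambda\Omega^2\qquad(\Omega\ge1).\tag{12}$$
The positive measures $\lambda^{-1}\omega\,d\mu_\lambda$, extended evenly, are thus bounded as tempered distributions. Their Fourier transforms converge, because $c_\lambda/\lambda$ tends to the principal value of $b$. Hence, for continuous $\Psi$ with compact support in $(0,\infty)$,
$$\frac1\lambda\int\Psi\,d\mu_\lambda\to\int_0^\infty\Psi\rho\,d\omega,\qquad \rho(\omega)=\frac1\pi\int_0^\infty b(t)\sin\omega t\,dt .\tag{13}$$
If $\kappa=0$, then $\rho$ is the constant $\|\bar f\|^2/8\pi$.

We also need a lower approximation of $1+2n_T=\coth(\omega/2T)$ which involves only finite times. For $0<\delta\le1$ and $t>0$, put
$$k(t)=\pi T\,\chi(\delta t)\,(\coth\pi Tt-1)+\pi T\,(1-\delta t)_+^2,\qquad m(\omega)=\frac2\pi\int_0^\infty k(t)\sin\omega t\,dt .$$
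For $T=0$ this means $k(t)=\chi(\delta t)/t$. By (4),
$$\int m\,d\mu_\lambda=\frac1\pi\int_0^{1/\delta}k(t)\,c_\lambda(t)\,dt .\tag{14}$$

Let $\Lambda(\omega)=\coth(\omega/2T)-2T/\omega$, or $\Lambda(\omega)=\operatorname{sgn}\omega$ if $T=0$. Evaluating the sine transforms gives
$$1+2n_T-m=\int P(s)\Big[\Lambda(\omega)-\frac{\Lambda(\omega+\delta s)+\Lambda(\omega-\delta s)}2\Big]ds+\frac{2T}{\omega}\,\frac{\sin^2(\omega/2\delta)}{(\omega/2\delta)^2}.$$
The Langevin function $\Lambda$ is odd and is concave on $[0,\infty)$. For $\delta|s|\le\omega$ the bracket is non-negative by concavity. For $a=\delta|s|>\omega$ it is non-negative because $\Lambda(a+\omega)-\Lambda(a-\omega)\le\Lambda(2\omega)\le2\Lambda(\omega)$.

If $T>0$, then $|\Lambda''|\le C(1+|\omega|)^{-3}$, so the integral is at most $C\delta^2(1+\omega)^{-3}$. If $T=0$, the integral equals $\int_{|s|>\omega/\delta}P$. In both cases
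$$0\le1+2n_T(\omega)-m(\omega)\le\frac{C\,(T+\delta)}{\omega\,(1+\omega^2/\delta^2)},\tag{15}$$
with $C$ independent of $\delta$.

*Low frequencies.* In this step the field is stable, and either the horizon is extremal or $\kappa>0$. In view of (15), we must estimate
$$I(\lambda,\delta)=\int\frac{d\mu_\lambda}{\omega\,(1+\omega^2/\delta^2)} .$$

The energy identity and (4) give $\mathcal E(u_w)=\frac12(\xi u_w)(w)=\int\omega\,d\mu_w$. Take $w=\int j(t)\,\tau_tf_\lambda\,dt$, with $j\in C_c^\infty(\mathbb R)$ odd, and put $\hat j(\omega)=\int j\sin\omega t\,dt$. Then
$$|u_w(f_\lambda)|=2\Big|\int\hat j\,d\mu_\lambda\Big|,\qquad \mathcal E(u_w)+\delta^{-2}\mathcal E(\xi u_w)=\int\omega\,(1+\omega^2/\delta^2)\,\hat j^{\,2}\,d\mu_\lambda .$$
The functions $\hat j$ are dense in $L^2((1+\omega)^3d\mu_\lambda)$. Optimising over $j$, and using that $|f_\lambda|$ has total mass $O(\lambda)$, we obtain
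$$I(\lambda,\delta)\le C\lambda\,\sup_\phi\ \max_{\operatorname{supp}f_\lambda}\big|\sqrt\lambda\,\phi\big|^2 .\tag{16}$$
The supremum is over solutions with $\mathcal E(\phi)\le1$ and $\mathcal E(\xi\phi)\le\delta^2$.

For small $x_0$, strong causality makes the null slice $\{v=\text{const},\ 0<x<x_0,\ |y|<x_0\}$ achronal. Since $V\ge0$, the dominant energy condition holds, so the energy flux through the slice is at most $\mathcal E(\phi)$. The flux density is
$$\tfrac12\big(F\phi_x^2+|\nabla_y\phi-xh\phi_x|_\gamma^2+V\phi^2\big)\sqrt{\gamma}.$$
In both of our cases $x^2\le CF$. We also use Hardy's inequality
$$\int_0^{x_1}\phi^2dx\le4\int_0^{x_1}x^2\phi_x^2\,dx+2x_1\phi(x_1)^2 .$$
Average it over $x_0/2<x_1<x_0$, integrate over $y$, and bound the last term by (5) and the trace theorem. On every such slice this yields
$$\int\big(\phi^2+F\phi_x^2+|\nabla_y\phi|^2\big)\,dx\,d^2y\le C\,\mathcal E(\phi).\tag{17}$$
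The same bound applies to $\xi\phi$. On the slice, the field equation reads
$$(L-V)\phi=-\big(2\partial_x+\partial_x\ln\sqrt\gamma\big)\,\xi\phi .\tag{18}$$
Here $L=\gamma^{-1/2}\partial_i\gamma^{1/2}g^{ij}\partial_j$ acts in $(x,y)$, and its quadratic form is $Fk_x^2+|k_y-xhk_x|_\gamma^2$.

Suppose that the horizon is extremal and $\delta=\lambda/\epsilon$. Put $u(X,y)=\sqrt\lambda\,\phi(v,\lambda X,y)$. On compact subsets of $\{X>0,\ |y|<x_0\}$, Eq. (17) bounds $u$ in $H^1$. There $L$ is uniformly elliptic in $(X,y)$, with uniformly smooth coefficients. The right side of (18), multiplied by $\sqrt\lambda$, is $O(\delta/\lambda)=O(1)$ in $L^2$. Interior regularity bounds $u$ in $H^2$, and hence pointwise, because the slice is three-dimensional. By (16),
$$I(\lambda,\lambda/\epsilon)\le C\lambda\qquad\text{(extremal horizon).}\tag{19}$$

Suppose instead that $\kappa>0$. Write $x=|\zeta|^2$ with $\zeta\in\mathbb R^2$. Then (17) bounds $\phi$ in $H^1$, and so in $L^4$, on a four-dimensional neighbourhood of $(\zeta,y)=0$. The axis $\zeta=0$ causes no difficulty, since it has zero capacity.

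Put $u(X,Y)=\sqrt\lambda\,\phi(v,\lambda X,\sqrt\lambda\,Y)$. This is the dilation of $\mathbb R^4$ which preserves the $L^4$ norm and the Dirichlet integral. In these variables $\lambda(L-V)$ tends to $2\kappa\,\partial_XX\partial_X+\Delta_Y$, a Laplacian with constant coefficients on $\mathbb R^4$. By (17) and (18), $\lambda(L-V)u=O(\delta)$ locally in $L^2$ for $X>0$.

Take any sequence of solutions and slices with $\lambda,\delta\to0$. By the $H^2$ estimate, a subsequence of the functions $u$ converges locally uniformly in $X>0$. The limit lies in $L^4(\mathbb R^4)$, has finite Dirichlet integral, and is harmonic off the axis. It is therefore harmonic everywhere, and so it vanishes. By (16),
$$\lambda^{-1}I(\lambda,\delta)\to0\quad\text{as }(\lambda,\delta)\to(0,0)\qquad(\kappa>0).\tag{20}$$

*The principles on a degenerate horizon.* Now $\kappa=0$, and (8) is a null translation plus a commuting null rotation. Let $\theta_s$ be translation by $s$ in $z^v$. Let $B$ generate the action of the null rotation on test functions, and put $e_w(s)=E_M(f,\theta_sw)$, where $E_M$ is the flat massless commutator function. Then
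$$c^M_\lambda(t)=e_{\exp(tB)f}(t/\lambda).$$

The flat case of (6) shows that $e_w$ is bounded and that
$$e_w(s)=\frac1{4\pi s}\int\bar f\,\bar w\,dx+O(s^{-2}),$$
uniformly for $w$ in bounded sets of test functions. The null rotation does not change $\bar f$. Hence $\exp(tB)f=f+tBf+t^2w_t$ with $\overline{Bf}=\bar w_t=0$. Using (9) for $|t|\le1$ and (11) for $|t|\ge1$, we find
$$c_\lambda(t)=e_f(t/\lambda)+t\,e_{Bf}(t/\lambda)+O\big(\lambda\min(\lambda,|t|)\big),\qquad |t|\le\epsilon/\lambda .\tag{21}$$

In light-cone momenta,
$$W_M(f,\theta_sw)=\int_0^\infty e^{i\omega s}\varrho_w(\omega)\,d\omega,\qquad \varrho_w(\omega)=\frac1{16\pi^3}\int_0^\infty\! dq\int_0^{2\pi}\!d\alpha\;\hat f^{\,*}\hat w .$$
Here $\omega$ and $q$ are conjugate to $z^v$ and $-z^x$, and the transverse momentum has length $\sqrt{2\omega q}$ and direction $\alpha$. The function $\varrho_w$ is continuous and integrable. It tends to zero as $\omega\to0$ if $\bar w=0$.

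Since $e_w(s)=2\operatorname{Im}W_M(f,\theta_sw)$, we get
$$\frac1{2\pi}\int_{\mathbb R}e_f(s)\,\frac{ds}s=W_M(f,f),\qquad \int_{\mathbb R}e_{Bf}(s)\,ds=0 .\tag{22}$$
For the second identity, note that $e_{Bf}$ is integrable and that its Fourier transform on $\omega>0$ is a multiple of $\varrho_{Bf}$.

Choose $\delta=\lambda/\epsilon$ and integrate (21) against $\chi(\delta t)/2\pi t$. The remainder contributes $O(\lambda^2\ln(1/\lambda))$. Removing the cutoff from the two explicit terms costs $O(\lambda\delta)$. By (22),
$$\frac1\pi\int_0^\infty\frac{\chi(\delta t)}t\,c_\lambda(t)\,dt=W_M(f,f)+O\big(\lambda^2\ln(1/\lambda)\big).\tag{23}$$

For $T>0$, the difference $k(t)-\chi(\delta t)/t$ is $O(t)$ for $t\le1$. It equals $\pi T+O(t^{-1}+\delta t)$ for $1\le t\le1/\delta$. Equations (10), (11), (14) and (23) then give
$$\int m\,d\mu_\lambda=W_M(f,f)+\frac T{4\pi}\|\bar f\|^2\,\lambda\ln\frac1\lambda+O(\lambda).\tag{24}$$
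By (4) and the first inequality in (15), every KMS state with $T>0$ satisfies
$$\Delta_\lambda(f)\ge\frac T{4\pi}\|\bar f\|^2\,\lambda\ln\frac1\lambda-C\lambda .\tag{25}$$

For a general $n$, Eq. (23) and the case $T=0$ of (15) give $\int d\mu_\lambda\ge W_M(f,f)-o(\lambda)$. Approximating $n$ from below in (13), we obtain
$$\liminf_{\lambda\to0}\frac{\Delta_\lambda(f)}\lambda\ge\frac{\|\bar f\|^2}{4\pi}\int_0^\infty n(\omega)\,d\omega .\tag{26}$$
*Hessling's principle therefore excludes every non-zero occupation number.* Neither stability nor the absence of zero modes has been used for this.

Now let the horizon be extremal, the field stable, and the state a KMS or ground state without zero modes. By (15) and (19), $W(f_\lambda,f_\lambda)$ exceeds $\int m\,d\mu_\lambda$ by at most $C(T+\lambda)\lambda$. Hence
$$\Delta_\lambda(f)=\begin{cases}\dfrac T{4\pi}\|\bar f\|^2\,\lambda\ln\dfrac1\lambda+O(\lambda),&T>0,\\[3mm] O\big(\lambda^2\ln(1/\lambda)\big),&T=0 .\end{cases}\tag{27}$$
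*The HNS principle holds at every temperature, and the vacuum satisfies Hessling's principle.* Since $\overline{Df}=-x\bar f'$, polarising (27) shows that for $T>0$ the derivative in (2), with $w=f$, diverges like $(T/4\pi)\|\bar f\|^2\ln(1/\lambda)$.

*The principles on a non-degenerate horizon.* Let $\kappa>0$, let the field be stable, and let the state have no zero modes. By (12) and (20), the limit (13) extends to every continuous $\Psi$ with $|\Psi|\le C/[\omega(1+\omega)]$.

With $d=h(p)/2\kappa$, the null rotation
$$z^y\mapsto z^y+z^xd,\qquad z^v\mapsto z^v-d\cdot z^y-\tfrac12|d|^2z^x$$
removes the last term of (8). Thus $\xi_M$ is $\kappa$ times a boost, and $f_\lambda$ is supported in its Rindler wedge. The wedge is an instance of our setting, with the same $\kappa$ and $\bar f$. It satisfies (5) by Sobolev's inequality in $\mathbb R^4$. Its spectral measures $\mu^M_\lambda$ therefore obey the extended form of (13), with the same $\rho$.

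By the Bisognano–Wichmann theorem [15], $W_M$ is a KMS state on the wedge at temperature $T_H$. It has no zero modes, since no one-particle vector is boost invariant.

Take $m$ with $T=0$ and $\delta=1$. Equations (9) and (14) show that $\int m\,d\mu_\lambda-\int m\,d\mu_\lambda^M=o(\lambda)$. Hence, by (4),
$$\Delta_\lambda(f)=\int(1-m+2n)\,d\mu_\lambda-\int(1-m+2n_{T_H})\,d\mu^M_\lambda+o(\lambda).$$
Both integrands are admissible functions $\Psi$, by (15). We conclude that
$$\lim_{\lambda\to0}\frac{\Delta_\lambda(f)}\lambda=\int_0^\infty b(t)A(t)\,dt,\qquad A(t)=\frac2\pi\int_0^\infty(n-n_{T_H})\sin\omega t\,d\omega .\tag{28}$$

This vanishes if $n=n_{T_H}$. Conversely, suppose that it vanishes for all $f$. The function $G(s)=e^{s/2}\bar f(e^s)$ is an arbitrary real element of $C_c^\infty(\mathbb R)$, and
$$b(t)=\frac{\kappa}{8\pi\sinh(\kappa t/2)}\int G(s)\,G(s-\kappa t)\,ds .$$
The even function $A(t)/\sinh(\kappa t/2)$ has at most a logarithmic singularity at $t=0$. It is thus a convolution kernel whose quadratic form vanishes. Hence $A=0$, and so $n=n_{T_H}$.

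For a KMS state, $A(t)=T\coth\pi Tt-T_H\coth\pi T_Ht$. With $t_{12}=\kappa^{-1}|\ln(x_1/x_2)|$, Eq. (28) becomes
$$\lim_{\lambda\to0}\frac{\Delta_\lambda(f)}\lambda=\iint\frac{T\coth\pi Tt_{12}-T_H\coth\pi T_Ht_{12}}{8\pi\,|x_1-x_2|}\;\bar f(x_1)\bar f(x_2)\,dx_1dx_2 .\tag{29}$$

We collect what has been proved.

**Theorem.** *Consider a stationary state on $\mathcal O$ with occupation number $n$, and a horizon point $p$ as above.*

*(i) If the horizon is degenerate, Hessling's principle fails at $p$ unless $n=0$. The failure is bounded below by (26), and for KMS states with $T>0$ by (25).*

*(ii) Suppose that the field is stable, that the state has no zero modes, and that either the horizon is extremal or $\kappa>0$. Then the HNS principle holds at $p$ for every temperature. Hessling's principle holds at $p$ if and only if $n$ is the Planck distribution at temperature $\kappa/2\pi$, which is the vacuum when $\kappa=0$. For KMS states the leading violation is given by (27) or (29).*

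*In particular, on the exact extremal R-N and Majumdar–Papapetrou space-times, for every mass and curvature coupling, the vacuum satisfies Hessling's principle and no KMS state with $T>0$ does.*

Some remarks are in order. The leading terms in (27) and (29) contain neither the mass nor the curvature. Putting $x_1=0$ formally in the kernel of (29) gives $(T-T_H)/8\pi x_2$, which has the form of the pointwise derivatives found in [1,2]. The logarithm in (27) is concentrated at $x_1=x_2$, so a test with one point fixed on the horizon does not see it.

We did not assume that the surface gravity is constant. By (ii), a state obeying the principle at two non-degenerate horizon points forces their surface gravities to agree.

The restriction on the dimension matters. In the $d$-dimensional Rindler wedge, the difference of two massless KMS functions is smooth and homogeneous of degree $2-d$. Penrose's rescaling with $a^2=\lambda$ shows that it contributes $O(\lambda^{(d-2)/2})$ to the scaled two-point function. For $d\ge5$ this is $o(\lambda)$, and every temperature passes Hessling's test.

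Our statements concern test functions on the exterior side of the horizon, and they require $\xi$ to be timelike throughout $\mathcal O$. When $F$ vanishes to order higher than two, we have proved the exclusion (i) but not that the vacuum satisfies the principle.

Finally, a two-point function of Hadamard form in a neighbourhood of $p$ has $\Delta_\lambda=O(\lambda^2\ln(1/\lambda))$. Hence (i) shows that no KMS state with $T>0$ has a Hadamard extension across any point of a degenerate horizon. This is a general counterpart, for two-point functions, of the divergence of the thermal stress tensor found on the extremal R-N horizon by Anderson, Hiscock and Loranz [8].
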